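# Action operads and cloning systems, one variable at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aramayona, Cantero, Carmona and Gutiérrez proved that action operads correspond bijectively to restricted operadic cloning systems. We give a short, self-contained proof. The interchange law reduces associativity to identities in one variable, and these hold because composition of functions is associative. We also show that every operadic cloning system is restricted. The companion statement for "general" action operads is false as formulated, and we prove it under a necessary and sufficient additional hypothesis.

## 1. Introduction

Cloning systems were introduced by Witzel and Zaremsky [WZ] to construct Thompson-like groups. Action operads, also called group operads [Zh, CG], are operads with compatible group structures. The main theorem of [ACCG] identifies the two notions under suitable axioms, which we recall in Section 2.

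**Theorem A** ([ACCG, Theorem 6.3]). *Fix groups $G_n$ and homomorphisms $\pi\colon G_n\to\Sigma_n$, for $n\ge1$. The formulas*
$$\iota f=e_2\circ_1 f,\qquad \zeta f=e_2\circ_2 f,\qquad \kappa_jf=f\circ_je_2 \tag{1}$$
*and*
$$f\circ_i g=\kappa_i^{\,m-1}(f)\cdot \zeta^{\,i-1}\iota^{\,n-i}(g)\qquad(f\in G_n,\ g\in G_m)\tag{2}$$
*define mutually inverse bijections between the action operad structures and the restricted operadic cloning system structures on $(G,\pi)$.*

Here $e_n$ is the identity of $G_n$, and exponents on maps denote iterates.

**Previous work.** The main difficulty is the associativity of (2). The proof in [ACCG, §6] first states five families of identities for iterated structure maps, eight formulas in all, and indicates which axioms they follow from. It then expands and compares triple composites in three index ranges.

Two earlier results treat operads with nullary operations. Yoshida [Yo, Theorem 4.13] characterizes group operads as the tame, operadic crossed interval groups over the symmetric groups. Gurski [Gu, Theorem 1.10] characterizes action operads by block sum and duplication maps; see also the 2026 account of Corner and Gurski [CG]. Gurski's axioms are already in iterated form, so passing to them from the cloning axioms takes further work (compare [ACCG, §8]).

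**What is new.** We prove associativity without computing the triple composites in terms of $\iota,\zeta,\kappa$. There are two steps.

1. We prove the interchange law first. It shows that associativity need only be checked when two of the three arguments are identity elements.
2. Each such instance is an equation between two words in $\iota,\zeta,\kappa$. These equations can all be tested in a single operad of functions, where associativity is automatic.

Of the eight auxiliary formulas of [ACCG], we need only the iterated product rule for $\kappa_i$.

Several ingredients are known. Formulas (1) and (2) are those of [ACCG]. The maps (1) are the cofaces that McClure and Smith [MS, §3] attach to an operad with multiplication, a notion due to Gerstenhaber and Voronov. The cloning relations are read as simplicial identities in [ACCG, §7], following [Yo]. The normal form used in Lemma 2 is a variant of the classical one for simplicial operators. We prove everything we need from these sources.

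Theorem 6.3 of [ACCG] has a second sentence, asserting the same correspondence between *general* action operads and operadic cloning systems that need not be restricted. That sentence needs a correction, which we give in Section 4.

**Theorem B.**

(a) *Every operadic cloning system is restricted.*

(b) *Formulas (1) and (2) give a bijection between operadic cloning systems and those general action operads whose maps $\iota,\zeta$ commute with $\pi$. These are exactly the action operads.*

(c) *The hypothesis on $\iota,\zeta$ cannot be dropped. There is no bijection between all general action operads and operadic cloning systems that preserves $(G,\pi)$.*

## 2. Definitions

The definitions are those of [ACCG]. Throughout, $f,f'$ have arity $n$, while $g,g'$ have arity $m$ and $h,h'$ have arity $l$. We omit arities from the names of maps and often write $e$ for $e_n$. We write $f(i)$ for $\pi(f)(i)$.

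**Operads.** An *operad* consists of sets $P_n$ for $n\geq 1$, maps $\circ_i\colon P_n\times P_m\to P_{n+m-1}$ for $1\le i\le n$, and a two-sided unit $\mathrm{id}\in P_1$, such that
$$(f\circ_i g)\circ_{i+j-1}h=f\circ_i(g\circ_jh)\qquad(1\le i\le n,\ 1\le j\le m),\tag{A1}$$
$$(f\circ_i g)\circ_{k+m-1}h=(f\circ_kh)\circ_i g\qquad(1\le i<k\le n).\tag{A2}$$
The remaining associativity case listed in [ACCG] is (A2) read from right to left. We call $\{i,\dots,i+m-1\}$ the *block* of $f\circ_i g$.

**Permutations.** On the symmetric groups, $\iota$ adds a fixed strand on the right and $\zeta$ adds one on the left. The map $\kappa_j$ replaces the strand starting at $j$ by two parallel strands, so $(\kappa_j\sigma)(j)=\sigma(j)$. The usual composition $\sigma\circ_i\tau$ is given by (2): permute the block by $\tau$, then apply $\sigma$ with the block in place of its $i$-th strand.

**Action operads.** An *action operad* structure on $(G,\pi)$ is an operad structure on the sets $G_n$ satisfying the interchange law
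$$(ff')\circ_i(gg')=(f\circ_{f'(i)}g)\cdot(f'\circ_i g')\tag{I}$$
and the condition
$$\pi(f\circ_i g)=\pi f\circ_i\pi g.\tag{P}$$
In a *general action operad*, (P) is weakened to

(P′) the two permutations in (P) agree outside the block.

**Cloning systems.** An *operadic cloning system* on $(G,\pi)$ consists of homomorphisms $\iota,\zeta\colon G_n\to G_{n+1}$ and maps $\kappa_j\colon G_n\to G_{n+1}$ for $1\le j\le n$. We keep the labels of [ACCG] for the axioms.

First come the *seven relations*, which do not involve the group structure. On $G_n$, for $1\le i<j\le n$ in (iv) and $1\le j\le n$ elsewhere, they read
$$
\begin{aligned}
&\text{(iii)} && \kappa_j\iota=\iota\kappa_j, &\qquad&\text{(iii}'\text{)} && \kappa_{j+1}\zeta=\zeta\kappa_j,\\
&\text{(iv)} && \kappa_{j+1}\kappa_i=\kappa_i\kappa_j, &&\text{(iv+)} && \kappa_{j+1}\kappa_j=\kappa_j\kappa_j,\\
&\text{(vii)} && \kappa_{n+1}\iota=\iota\iota, &&\text{(vii}'\text{)} && \kappa_1\zeta=\zeta\zeta,\\
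&\text{(vi)} && \iota\zeta=\zeta\iota.
\end{aligned}
$$
Put $\nu_{n,i}=\zeta^{i-1}\iota^{n-i}$. The other axioms are:

- (i), (i′) $\ \pi\iota=\iota\pi$ and $\pi\zeta=\zeta\pi$;
- (ii) $\ \pi(\kappa_jf)$ and $\kappa_j(\pi f)$ agree outside $\{j,j+1\}$;
- (v) $\ \kappa_j(ff')=\kappa_{f'(j)}(f)\cdot\kappa_j(f')$;
- (viii) $\ \kappa_i^{m-1}(f)\cdot\nu_{n,i}(g)=\nu_{n,f(i)}(g)\cdot\kappa_i^{m-1}(f)$;
- (ix) $\ \iota^m(f)\cdot\zeta^n(g)=\zeta^n(g)\cdot\iota^m(f)$.

The system is *restricted* if it also satisfies

- (ii+) $\ \pi\kappa_j=\kappa_j\pi$.

## 3. Proof of Theorem A

### 3.1. Two lemmas without groups

Call an operad *multiplicative* if it is equipped with elements $e_n$ of arity $n$ such that $e_1=\mathrm{id}$ and $e_n\circ_ie_m=e_{n+m-1}$. In such an operad, define $\iota,\zeta,\kappa_j$ by (1).

**Lemma 1.** *In a multiplicative operad the seven relations hold, and*
$$f\circ_ie_m=\kappa_i^{m-1}f,\qquad e_n\circ_ig=\nu_{n,i}\,g.\tag{3}$$

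*Proof.* By (A1), for $0\le a<m$,
$$\kappa_{i+a}(f\circ_ie_m)=f\circ_ie_{m+1},\qquad \iota(e_n\circ_ig)=e_{n+1}\circ_ig,\qquad \zeta(e_n\circ_ig)=e_{n+1}\circ_{i+1}g.$$
Induction gives (3). The first equation with $m=2$ gives (iv+), and the other two with $n=2$ give (vi). Relations (iii) and (iii′) are (A1) for the triple $(e_2,f,e_2)$. In view of (3), relations (iv), (vii) and (vii′) are (A2) for the triples $(f,e_2,e_2)$, $(e_2,f,e_2)$ and $(e_2,e_2,f)$. ∎

Let $W$ be the set of strings in two letters $\mathsf a,\mathsf b$, and let $E_n$ be the set of all functions $W^n\to W$. With $\circ_i$ given by substitution in the $i$-th argument, $E$ is an operad. It is multiplicative, with $e_n$ the concatenation of $n$ strings.

A *word* is a formal composite of symbols $\iota,\zeta,\kappa_j$ that is defined in a given arity $n$.

**Lemma 2.** *If two words agree on $E_n$, then their equality follows from the seven relations.*

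*Proof.* In each arity $p$, write $s_0,s_1,\dots,s_p,s_{p+1}$ for $\zeta,\kappa_1,\dots,\kappa_p,\iota$. The seven relations in that arity say exactly that
$$s_{j+1}s_i=s_is_j\qquad(0\le i\le j\le p+1).$$
Replacing a left side by a right side lowers the sum of the indices. So every word can be rewritten with weakly increasing indices, that is, in the normal form $s_0^{r_0}s_1^{r_1}\cdots s_{n+1}^{r_{n+1}}$. By Lemma 1, rewriting does not change its action on $E_n$.

Apply this normal form to the function $(w_1,\dots,w_n)\mapsto\mathsf b\,w_1\mathsf b\cdots\mathsf b\,w_n\mathsf b$. It appends $r_{n+1}$ new arguments, replaces each $w_j$ by a concatenation of $1+r_j$ arguments, and prepends $r_0$ new arguments. The value of the resulting function at $(\mathsf a,\dots,\mathsf a)$ is therefore
$$\mathsf a^{r_0}\,\mathsf b\,\mathsf a^{1+r_1}\,\mathsf b\cdots\mathsf b\,\mathsf a^{1+r_n}\,\mathsf b\,\mathsf a^{r_{n+1}}.$$
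This string determines all the exponents. Hence words that agree on $E_n$ have the same normal form. ∎

### 3.2. From action operads to cloning systems

Let $G$ be an action operad. By (I), $e_n\circ_ie_m$ is idempotent, so it equals $e_{n+m-1}$. Again by (I),
$$\mathrm{id}=(\mathrm{id}\cdot e_1)\circ_1(e_1\cdot\mathrm{id})=(\mathrm{id}\circ_1e_1)(e_1\circ_1\mathrm{id})=e_1.$$
Thus Lemma 1 applies and gives the seven relations and (3).

Taking $f=f'=e_2$ in (I) shows that $\iota$ and $\zeta$ are homomorphisms. Taking $g=g'=e_2$ gives (v). Furthermore, (I) gives
$$(f\circ_ie)(e\circ_ig)=f\circ_ig=(e\circ_{f(i)}g)(f\circ_ie).$$
By (3), this proves (viii). It also proves that (2) recovers the given composition.

Axioms (i), (i′) and (ii+) are instances of (P). Finally, (ix) is (viii) for the pair $(\iota f,g)$ at position $n+1$. Indeed, $\iota f$ fixes $n+1$ by (i), we have $\nu_{n+1,n+1}=\zeta^n$, and $\kappa_{n+1}^{m-1}\iota f=\iota^mf$ by (iii) and (vii). (In particular, (ix) is a redundant axiom.)

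### 3.3. From cloning systems to action operads

Let $G$ be a restricted operadic cloning system, and define $\circ_i$ by (2). By (v), $\kappa_je$ is idempotent, so $\kappa_je=e$. Hence (3) holds in $G$. It follows that $e_n\circ_ie_m=e_{n+m-1}$, that $e_1$ is a unit, and that (1) recovers the given $\iota,\zeta,\kappa_j$. Condition (P) holds because $\pi$ commutes with every operation occurring in (2).

**Interchange.** Put $i'=f'(i)$. By (ii+), $(\kappa_i^rf')(i)=i'$ for every $r\ge0$. Iterating (v) therefore gives $\kappa_i^r(ff')=\kappa_{i'}^r(f)\,\kappa_i^r(f')$. By (viii),
$$
\begin{aligned}
(ff')\circ_i(gg')&=\kappa_{i'}^{m-1}(f)\;\kappa_i^{m-1}(f')\;\nu_{n,i}(g)\;\nu_{n,i}(g')\\
&=\kappa_{i'}^{m-1}(f)\;\nu_{n,i'}(g)\;\kappa_i^{m-1}(f')\;\nu_{n,i}(g').
\end{aligned}
$$
This is (I).

**Reduction to one variable.** Each of the following equations is two applications of (I):
$$
\begin{aligned}
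(f\circ_igg')\circ_phh'&=\big((f\circ_ig)\circ_qh\big)\cdot\big((e\circ_ig')\circ_ph'\big),\qquad q=(e\circ_ig')(p),\\
f\circ_i(gg'\circ_jhh')&=\big(f\circ_i(g\circ_{g'(j)}h)\big)\cdot\big(e\circ_i(g'\circ_jh')\big).
\end{aligned}
$$
By (P), if $p=i+j-1$ lies in the block then $q=i+g'(j)-1$, and otherwise $q=p$. On both sides of (A2), the second insertion takes place outside the block of the first.

Let $T_j(f,g,h)$ denote any one of the four composites in (A1) and (A2), with $i$ and $k$ fixed. For (A2), it does not depend on $j$. We have just shown that
$$T_j(f,gg',hh')=T_{g'(j)}(f,g,h)\cdot T_j(e,g',h').$$
Using this twice gives
$$T_j(f,g,h)=T_j(f,g,e)\cdot T_j(e,e,h)=T_{g(j)}(f,e,e)\cdot T_j(e,g,e)\cdot T_j(e,e,h).$$
So it suffices to prove (A1) and (A2) when two of the three arguments are identity elements.

**Associativity in one variable.** Take such an instance of (A1) or (A2). The rules (3) and $e\circ_ie=e$ turn each side into a word applied to the remaining argument. The same rules hold in $E$, so the same instance in $E$ produces the same two words. These words agree on $E$, because $E$ is an operad. By Lemma 2, they agree on $G$.

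Thus $G$ is an action operad. We have also seen that each of (1) and (2) undoes the other, so Theorem A is proved. ∎

By (1) and (2), a family of group homomorphisms commuting with $\pi$ preserves the $\circ_i$ if and only if it commutes with $\iota$, $\zeta$ and the $\kappa_j$. The bijection is therefore an isomorphism of categories.

## 4. Proof of Theorem B

**(a)** If $\pi$ is trivial in every arity, then (ii+) holds trivially. Otherwise choose $g\in G_m$ with $\pi g\ne e$, and let $f\in G_n$. By (i) and (i′), the points moved by $\nu_{n+1,p}(g)$ are those moved by $g$, shifted by $p-1$. So the elements $\nu_{n+1,p}(g)$, for $1\le p\le n+1$, are distinct.

Put $y=\kappa_i^mf$, and apply (viii) at position $i$ to the pairs $(\kappa_if,g)$ and $(f,\iota g)$. Since $\nu_{n,p}\,\iota=\nu_{n+1,p}$, we obtain
$$\nu_{n+1,(\kappa_if)(i)}(g)=y\,\nu_{n+1,i}(g)\,y^{-1}=\nu_{n+1,f(i)}(g).$$
Hence $(\kappa_if)(i)=f(i)$. Together with (ii), this shows that the permutations $\pi(\kappa_if)$ and $\kappa_i(\pi f)$ agree except possibly at the single point $i+1$. They are therefore equal.

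**(b)** Let $G$ be a general action operad whose maps (1) satisfy (i) and (i′). Condition (P′) with $g=e_2$ is (ii). Section 3.2 used (P) only to obtain (i), (i′) and (ii+). The rest of that section shows that (1) defines an operadic cloning system from which (2) recovers $G$. This system is restricted by (a), so $G$ is an action operad by Theorem A.

Conversely, every action operad is a general action operad satisfying (i) and (i′). The bijection now follows from (a) and Theorem A.

**(c)** Take $G_n=\Sigma_n$ with $\pi$ the identity, and let $\circ_i$ be the usual action operad structure. Define a second composition by
$$f*_ig=f\circ_ie_m\quad(n\ge2),\qquad\qquad e_1*_1g=g.$$
The element $e_1$ is a unit for $*$. For $n=1$, the axioms (A1), (A2), (I) and (P′) are trivial or vacuous. For $n\ge2$, the axioms (A1), (A2) and (I) for $*$ are those for $\circ$ with $g,g',h$ replaced by identity elements. Condition (P′) holds because $f\circ_ie_m$ and $f\circ_ig$ agree outside the block.

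So $*$ defines a general action operad. Its map $\iota g=e_2*_1g=e_{m+1}$ violates (i) whenever $g\neq e$.

Thus $(\Sigma,\mathrm{id})$ carries at least two general action operad structures. It carries only one operadic cloning system, because (i), (i′) and part (a) determine $\iota$, $\zeta$ and $\kappa_j$. ∎

**Remark.** The signed symmetric groups are presented in [ACCG, Example 2.9] as an operadic cloning system that is not restricted, which would contradict (a). In fact they fail (viii). For $n=1$ and $m=2$, that axiom says that $\kappa_1(t)$ is central in $G_2$ for every $t\in G_1$. If $t$ is the sign change, then $\kappa_1(t)$ exchanges the two strands. It therefore does not commute with the sign change of the first strand.
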